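\documentclass[a4paper,10pt]{article}
\usepackage{amssymb, amsfonts, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\title{Uniqueness and multiplicity of positive solutions to the stationary Chipot--Weissler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study positive solutions to $\Delta u-\mu|\nabla u|^{q}+u^{p}=0$ in dimensions $d\geq 2$. Chipot and Weissler proved in 1989 that the Dirichlet problem has a positive solution in every ball when $p$ is Sobolev subcritical and $1<q<2p/(p+1)$. We prove that, throughout this range, the solution is unique, non-degenerate and of Morse index one. We also classify the radial ground states: exactly one of them decays fast, and its central value separates the slowly decaying ground states from the Dirichlet solutions. The exponent $2p/(p+1)$ is sharp, since uniqueness fails for all slightly larger $q$. If $(d-2)p\leq d$, the largest number of positive solutions in a ball tends to infinity as $q$ decreases to $2p/(p+1)$.
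\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns positive solutions to the equation
\begin{equation}\label{cw}
\Delta u-\mu|\nabla u|^{q}+u^{p}=0,
\end{equation}
where $d\geq 2$, $p,q>1$ and $\mu>0$. We consider it in $\R^{d}$ and in the ball $B_{R}$ of radius $R$ centered at the origin:
\begin{equation}\label{dir}
\Delta u-\mu|\nabla u|^{q}+u^{p}=0,\quad u>0\quad\mbox{in $B_{R}$},
\qquad u=0\quad\mbox{on $\partial B_{R}$}.
\end{equation}
Solutions to \eqref{dir} are understood to be in $C^{2}(\overline{B_{R}})$. A positive radial solution to \eqref{cw} in $\R^{d}$ is called a \textit{ground state}.

Solutions to \eqref{cw} are the steady states of
\begin{equation}\label{heat}
\partial_{t}u=\Delta u-\mu|\nabla u|^{q}+u^{p}.
\end{equation}
Chipot and Weissler~\cite{CW1} introduced \eqref{heat} in order to see whether a damping gradient term can prevent blow-up, and they used solutions to the stationary problem to construct blowing-up solutions. The survey of Souplet~\cite{So} describes the subsequent developments and open problems.

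Two exponents govern \eqref{cw}:
\[
p_{S}:=\frac{d+2}{d-2}\quad(p_{S}:=\infty\mbox{ if $d=2$}),
\qquad q_{c}:=\frac{2p}{p+1}.
\]
To explain the second one, we put
\begin{equation}\label{mdelta}
m:=\frac{2}{p-1},\qquad \delta:=2p-(p+1)q=(p+1)(q_{c}-q).
\end{equation}
If $u$ solves \eqref{cw} and $\ell>0$, then
\begin{equation}\label{scale}
\ell^{m}u(\ell\,\cdot)\quad\mbox{solves \eqref{cw} with $\mu$ replaced by $\mu\,\ell^{\delta/(p-1)}$}.
\end{equation}
Thus \eqref{cw} is scale invariant when $q=q_{c}$. For any other $q$, the coefficient $\mu$ can be normalized to $1$.

We recall the basic results on the Dirichlet problem.

\begin{theorem}[Chipot and Weissler~\cite{CW1}]\label{thm-cw}
\begin{enumerate}
\item[\textrm{(i)}] Let $1<p<p_{S}$ and $1<q<q_{c}$. Then \eqref{dir} has a solution for every $R>0$.
\item[\textrm{(ii)}] Let $q=q_{c}$. Then \eqref{dir} has either exactly one solution for every $R>0$, or no solution for any $R>0$.
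\end{enumerate}
\end{theorem}

Further existence and multiplicity results are in \cite{Ch,CW2,Qu}, and universal bounds in the range (i) are in \cite{PQS}. For ground states, the following is known.

\begin{theorem}[Serrin and Zou~\cite{SZ}]\label{thm-sz}
\begin{enumerate}
\item[\textrm{(i)}] If $1<q<q_{c}$, then \eqref{cw} has ground states.
\item[\textrm{(ii)}] If $q>q_{c}$ and $(d-2)p\leq d$, then \eqref{cw} has no ground state.
\end{enumerate}
\end{theorem}

Part (ii) was extended to supersolutions by Alarc\'on, Garc\'ia-Meli\'an and Quaas~\cite{AGQ}. Bidaut-V\'eron and V\'eron~\cite{BV} described the behavior of solutions at infinity and near isolated singularities. When $q=q_{c}$, the radial equation reduces to an autonomous planar system, which was analyzed in \cite{BGV,FQ,Vo}. The recent preprint \cite{Pre} treats solvability for exponents near $p_{S}$, and radial multiplicity when the gradient term has the opposite sign.

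The uniqueness in Theorem~\ref{thm-cw} (ii) is a consequence of \eqref{scale}, and the one-dimensional problem can be treated in the phase plane \cite{CW1}. Neither tool applies when $d\geq2$ and $q\neq q_{c}$. To our knowledge, the following questions have remained open.
\begin{enumerate}
\item[(Q1)] Is the solution in Theorem~\ref{thm-cw} (i) unique?
\item[(Q2)] Which central values give the ground states in Theorem~\ref{thm-sz} (i), and how many of these ground states decay fast?
\end{enumerate}
We answer both questions for all admissible $d$, $p$ and $q$, and we show that uniqueness does not extend beyond $q_{c}$.

\section{Main results}
For a radial solution $u$ to \eqref{dir}, the linearized operator is
\[
\mathcal{L}:=\Delta-\mu q|\nabla u|^{q-2}\nabla u\cdot\nabla+pu^{p-1}
=e^{-\Psi}\operatorname{div}(e^{\Psi}\nabla\,\cdot\,)+pu^{p-1},
\qquad \Psi(r):=\mu q\int_{0}^{r}|u'|^{q-1}\,ds .
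\]
With the Dirichlet condition, it is self-adjoint in $L^{2}(B_{R},e^{\Psi}dx)$. We call $u$ \textit{non-degenerate} if $0$ is not an eigenvalue of $\mathcal{L}$. The \textit{Morse index} of $u$ is the number of negative eigenvalues of $-\mathcal{L}$, counted with multiplicity.

Our first result answers (Q1).

\begin{theorem}\label{thm-uni}
Let $d\geq2$, $1<p<p_{S}$, $1<q<q_{c}$ and $\mu>0$. For every $R>0$, problem \eqref{dir} has exactly one solution. It is radial and non-degenerate, and its Morse index is $1$.
\end{theorem}

Let $u_{\alpha}$ be the radial solution to \eqref{cw} with $u_{\alpha}(0)=\alpha>0$. Let $R(\alpha)\in(0,\infty]$ be its first zero, so that $u_{\alpha}$ is a ground state exactly when $R(\alpha)=\infty$. We put
\begin{equation}\label{agamma}
a:=\frac{q}{p-q},\qquad \gamma:=\max\Big\{d-2,\ \frac{2-q}{q-1}\Big\}.
\end{equation}
When $1<q<q_{c}$, we have $0<a<\gamma$. The answer to (Q2) is as follows.

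\begin{theorem}\label{thm-class}
Let $d\geq2$, $p>1$, $1<q<q_{c}$ and $\mu=1$. There exists $\alpha_{*}\in(0,\infty]$, finite if and only if $p<p_{S}$, with the following properties.
\begin{enumerate}
\item[\textrm{(i)}] If $0<\alpha<\alpha_{*}$, then $u_{\alpha}$ is a ground state with slow decay: $r^{a}u_{\alpha}(r)\to a^{a}$ as $r\to\infty$.
\item[\textrm{(ii)}] If $\alpha=\alpha_{*}<\infty$, then $u_{\alpha}$ is a ground state with fast decay: $-ru_{\alpha}'(r)/u_{\alpha}(r)\to\gamma$ as $r\to\infty$.
\item[\textrm{(iii)}] If $\alpha_{*}<\infty$, then $\alpha\mapsto R(\alpha)$ is a $C^{1}$ bijection from $(\alpha_{*},\infty)$ onto $(0,\infty)$ with negative derivative.
\end{enumerate}
\end{theorem}

In particular, when $p<p_{S}$, there is exactly one ground state with $u=o(r^{-a})$. The solution to \eqref{dir} converges to it locally uniformly as $R\to\infty$.

The last result shows that $q_{c}$ is a sharp threshold.

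\begin{theorem}\label{thm-multi}
Let $d\geq2$, $1<p<p_{S}$ and $\mu>0$.
\begin{enumerate}
\item[\textrm{(i)}] There exists $\e>0$ such that, for every $q\in(q_{c},q_{c}+\e)$, problem \eqref{dir} has at least two solutions for some $R>0$.
\item[\textrm{(ii)}] Assume also that $(d-2)p\leq d$. For every integer $j\geq1$, there exists $\e_{j}>0$ such that, for every $q\in(q_{c},q_{c}+\e_{j})$, problem \eqref{dir} has at least $j$ solutions for some $R>0$.
\end{enumerate}
\end{theorem}

For $(d-2)p\leq d$, which includes every $p>1$ when $d=2$, the largest number of solutions to \eqref{dir} over all $R$ is therefore as follows.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$1<q<q_{c}$ & $q=q_{c}$ & $q\downarrow q_{c}$\\
\hline
$1$ & $0$ or $1$ & tends to $\infty$\\
\hline
\end{tabular}
\end{center}

\begin{remark}
\begin{enumerate}
\item[\textrm{(i)}] The existence statements and the decay rates above are not new; see \cite{CW1,SZ,BV}. We reprove them because we need them with some uniformity in $\alpha$. The new statements are the uniqueness, the non-degeneracy, the Morse index, the ordering in Theorem~\ref{thm-class}, and Theorem~\ref{thm-multi}.
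\item[\textrm{(ii)}] We do not know whether Theorem~\ref{thm-multi} (ii) holds for $d/(d-2)<p<p_{S}$.
\end{enumerate}
\end{remark}

We now describe the proofs. As in the work of Coffman~\cite{Co}, Kwong~\cite{Kw} and McLeod~\cite{Mc} on $\Delta u-u+u^{p}=0$, we count the zeros of $\partial_{\alpha}u_{\alpha}$ through intersection numbers, and we compare this function with $u$ and $ru'$. For their equation, the comparison uses the monotonicity of the quotient $u^{1-p}$ of the two lower order terms, which is immediate. For \eqref{cw}, the corresponding quotient is
\[
\theta:=\frac{|u'|^{q}}{u^{p}},
\]
whose monotonicity does not follow from that of $u$. Our main step is to prove that $\theta$ is increasing along every solution which would be degenerate. For this purpose we project the solution to the plane $(-ru'/u,\,ru''/u')$. If $\theta$ stops increasing too early, the initial arc of the projected curve becomes a barrier for the rest of the same curve.

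For Theorem~\ref{thm-multi}, we find at $q=q_{c}$ a ground state that oscillates infinitely often around a singular solution. Any given number of these oscillations survives when $q$ is increased slightly. An intersection argument then converts them into solutions to \eqref{dir}.

Section~\ref{sec-rad} sets up the shooting problem and determines the behavior of ground states at infinity. Section~\ref{sec-mono} proves the monotonicity of $\theta$, and Section~\ref{sec-nd} applies it to the linearized equation. Theorems~\ref{thm-uni} and \ref{thm-class} are proved in Section~\ref{sec-uni}, and Theorem~\ref{thm-multi} in Section~\ref{sec-multi}. Appendix~\ref{sec-none} contains short proofs of two known non-existence results, and Appendix~\ref{sec-table} lists the symbols.

\subsection{Notation}
\begin{enumerate}
\item[\textrm{(i)}] A prime denotes $d/dr$. A dot denotes $d/dt$, where $t=\log r$. We use the same letter for a function of $r$ and for the corresponding function of $t$.
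\item[\textrm{(ii)}] We write $u=u_{\alpha}$, $y=-u_{\alpha}'$, $w=\partial_{\alpha}u_{\alpha}$ and $R=R(\alpha)$. We restore the subscript when two solutions are compared.
\end{enumerate}

\section{Basic properties of radial solutions}\label{sec-rad}
The function $(u,\xi)\mapsto u_{+}^{p}-\mu|\xi|^{q}$ is $C^{1}$ and radial in $\xi$. By the moving plane theorem of Gidas, Ni and Nirenberg~\cite{GNN}, every solution to \eqref{dir} is therefore radial (see also \cite{CW1,Vo}). Hence it suffices to study
\begin{equation}\label{ivp}
u''+\frac{d-1}{r}u'-\mu|u'|^{q}+u_{+}^{p}=0,\qquad u(0)=\alpha>0,\quad u'(0)=0 .
\end{equation}

\subsection{The shooting problem}
In this subsection, $q>1$ and $\mu>0$ are arbitrary. Problem \eqref{ivp} is equivalent to
\[
u(r)=\alpha-\int_{0}^{r}y\,ds,\qquad y(r)=r^{1-d}\int_{0}^{r}s^{d-1}(u_{+}^{p}-\mu|y|^{q})\,ds ,
\]
which has a unique local solution. The equation can be written as $y'+(\frac{d-1}{r}+\mu|y|^{q-2}y)y=u_{+}^{p}$. It follows that
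\begin{equation}\label{ybound}
0<y(r)\leq\alpha^{p}r/d\qquad(r>0).
\end{equation}
Thus $u_{\alpha}$ is global and strictly decreasing. It is $C^{1}$ in $\alpha$, and $u,u',w,w'$ depend continuously on $(\alpha,\mu,q)$, locally uniformly in $r$. The function $w$ satisfies $w(0)=1$, $w'(0)=0$ and
\begin{equation}\label{L}
Lw:=w''+\Big(\frac{d-1}{r}+\mu qy^{q-1}\Big)w'+pu_{+}^{p-1}w=0 .
\end{equation}
By uniqueness for the initial value problem, the zeros of $w$ are simple, and so are those of $u_{\alpha}-u_{\beta}$ for $\alpha\neq\beta$.

The set $\cC:=\{\alpha>0\colon R(\alpha)<\infty\}$ is open, and
\begin{equation}\label{Rprime}
\frac{dR}{d\alpha}=\frac{w(R)}{y(R)}\qquad\mbox{on $\cC$}.
\end{equation}
If $\alpha_{0}>0$ and $\alpha_{0}\notin\cC$, then $R(\alpha)\to\infty$ as $\alpha\to\alpha_{0}$.

Every ground state tends to $0$. Indeed, $u$ and $\frac{y^{2}}{2}+\frac{u^{p+1}}{p+1}$ are decreasing, so $y$ has a limit. This limit is $0$ because $u$ is bounded. Then $y'\to u(\infty)^{p}$, which forces $u(\infty)=0$.

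If $p<p_{S}$, the solution to \eqref{ivp} with $\mu=0$ and $\alpha=1$ has a finite simple zero $R_{0}$ (see e.g.\ \cite{JL}). By \eqref{scale} with $\ell=\alpha^{-1/m}$ and continuous dependence, we obtain
\begin{equation}\label{LE}
\alpha^{1/m}R(\alpha)\to R_{0}\qquad\mbox{as $\mu\alpha^{-\delta/2}\to0$},\qquad\mbox{if $p<p_{S}$}.
\end{equation}

The next lemma is used both for uniqueness and for multiplicity.

\begin{lemma}\label{lem-count}
Let $\alpha\in\cC$. If $w$ has at least $j$ zeros in $(0,R(\alpha))$, then there are at least $j$ values $\beta\in(0,\alpha]$ with $R(\beta)=R(\alpha)$.
\end{lemma}

\begin{proof}
Put $R=R(\alpha)$ and $E:=\{\beta\in(0,\alpha)\colon u_{\beta}(R)=0\}$. We may assume that $E$ is finite. Let $i(\beta)$ be the number of zeros of $u_{\alpha}-u_{\beta}$ in $(0,R)$. This difference is positive at $0$ and has only simple zeros. Hence $i$ is locally constant on $(0,\alpha)\setminus E$, and its values on the two sides of a point of $E$ differ by at most $1$.

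By \eqref{ybound}, $u_{\beta}\to0$ in $C^{1}([0,R])$ as $\beta\to0$. For small $\beta$, the difference $u_{\alpha}-u_{\beta}$ is thus positive on $[0,R/2]$ and decreasing on $[R/2,R]$, so that $i(\beta)\leq1$. As $\beta\to\alpha$, we have $(u_{\alpha}-u_{\beta})/(\alpha-\beta)\to w$ uniformly on $[0,R]$, so that $i(\beta)\geq j$ for $\beta$ near $\alpha$. Therefore $E$ has at least $j-1$ elements.
\end{proof}

\subsection{Behavior of ground states at infinity}
\textit{From here to the end of Section~\ref{sec-uni}, we assume $1<q<q_{c}$ and $\mu=1$.} We put
\[
b:=\frac{q}{p(q-1)} .
\]
Since $\delta>0$, we have
\begin{equation}\label{order}
0<a<b<\frac{2-q}{q-1}\leq\gamma .
\end{equation}
On $(0,R)$ we define
\[
X:=\frac{ry}{u},\qquad Y:=\frac{ru^{p}}{y},\qquad Z:=ry^{q-1},\qquad
D:=\frac{ry'}{y}=Y-Z-(d-1),\qquad\theta=\frac{y^{q}}{u^{p}}=\frac{Z}{Y},
\]
and
\[
A:=1+X+D,\qquad B:=pX+qD .
\]
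Logarithmic differentiation gives $\dot u=-Xu$ and
\begin{equation}\label{sys}
\dot X=XA,\qquad \dot Y=Y(1-pX-D),\qquad \dot Z=Z(1+(q-1)D),\qquad\dot\theta=\theta B .
\end{equation}
We also record that
\begin{equation}\label{Btheta}
B=pX+qY(1-\theta)-q(d-1),\qquad \frac{X}{Y}=\theta^{2/q}u^{\delta/q},\qquad
(u^{-1/a})'=\frac{\theta^{1/q}}{a}.
\end{equation}
As $r\to0$, we have $(X,Y,Z,D)\to(0,d,0,1)$. If $\alpha\in\cC$, then $X\to\infty$ and $\theta\to\infty$ as $r\to R$. We divide the ground states according to the behavior of $\theta$:
\[
\cS:=\{\alpha\notin\cC\colon\theta\to1\mbox{ as }r\to\infty\},\qquad
\cF:=\{\alpha\notin\cC\colon\theta\to\infty\mbox{ as }r\to\infty\}.
\]

\begin{proposition}\label{prop-inf}
We have $(0,\infty)=\cC\cup\cS\cup\cF$, and the following hold.
\begin{enumerate}
\item[\textrm{(i)}] There exists $\e_{0}>0$ such that, for $\alpha<\e_{0}$, we have $\alpha\in\cS$ and $\theta<2$ on $[0,\infty)$.
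\item[\textrm{(ii)}] The set $\cS$ is open. If $\alpha\in\cS$, then $r^{a}u\to a^{a}$. Moreover, there are $c,r_{0}>0$ such that $u_{\beta}(r)\geq cr^{-a}$ for all $r\geq r_{0}$ and all $\beta$ near $\alpha$.
\item[\textrm{(iii)}] If $\alpha\in\cF$, then $(X,Y,Z,D)\to(\gamma,\,0,\,\gamma-d+2,\,-\gamma-1)$ as $r\to\infty$. In particular, $u=r^{-\gamma+o(1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{(Step 1).} Let $1<K_{1}\leq K_{2}$. By \eqref{Btheta} and $\delta>0$, there exists $\e(K_{1},K_{2})>0$ such that
\begin{equation}\label{trap}
B\leq-X\qquad\mbox{whenever $K_{1}\leq\theta\leq K_{2}$ and $u\leq\e(K_{1},K_{2})$}.
\end{equation}
In this region, $\log\theta$ decreases at least as fast as $\log u$.

Consider a ground state with $\liminf\theta<\infty$. Take any $K_{1}>1$ and any $K_{2}>\max\{K_{1},\liminf\theta\}$. At some point we have $\theta<K_{2}$ and $u\leq\e(K_{1},K_{2})$. By \eqref{trap} and $u\to0$, the function $\theta$ then stays below $K_{2}$, and is eventually at most $K_{1}$. Hence every ground state satisfies either $\theta\to\infty$ or $\limsup\theta\leq1$.

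\textbf{(Step 2).} Put $\e_{0}:=\e(2,2)$, and suppose that
\begin{equation}\label{slowcond}
u(r_{0})<\e_{0}\quad\mbox{and}\quad\theta(r_{0})<2\qquad\mbox{for some $r_{0}\in[0,R)$}.
\end{equation}
Then $\theta<2$ on $[r_{0},R)$ by \eqref{trap}. The last identity in \eqref{Btheta} gives
\begin{equation}\label{lower}
u(r)^{-1/a}\leq u(r_{0})^{-1/a}+\frac{2}{a}(r-r_{0}).
\end{equation}
Thus $R=\infty$. Moreover, $Y=ru^{1/b}\theta^{-1/q}\to\infty$ by \eqref{lower} and $a<b$. For each $K<1$, the first identity in \eqref{Btheta} now shows that $B\geq1$ whenever $\theta\leq K$ and $r$ is large. Hence $\liminf\theta\geq1$. Together with Step 1, this gives $\theta\to1$, and then $r^{a}u\to a^{a}$ by \eqref{Btheta}.

We have shown that $\alpha\in\cS$ if and only if \eqref{slowcond} holds, and that every ground state belongs to $\cS$ or $\cF$. Condition \eqref{slowcond} is open in $\alpha$, and it holds with $r_{0}=0$ when $\alpha<\e_{0}$. With \eqref{lower}, this proves (i) and (ii).

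\textbf{(Step 3).} Let $\alpha\in\cF$. By \eqref{sys},
\[
\dot Z=(q-1)Z\Big(\frac{2-q}{q-1}-(d-2)-(1-\theta^{-1})Z\Big).
\]
Comparison with logistic equations shows that $Z\to\gamma-d+2$. Then $Y=Z/\theta\to0$ and $D\to-\gamma-1$. In particular $ry\to0$, and l'H\^opital's rule gives $\lim X=-\lim(1+D)=\gamma$.
\end{proof}

By \eqref{order} and Proposition~\ref{prop-inf} (iii), the sets $\cC$ and $\cF$ share the following property:
\begin{equation}\label{end}
\mbox{if $\alpha\in\cC\cup\cF$, then $X>b$ for $r$ near $R$, and $\theta\to\infty$ as $r\to R$.}
\end{equation}

\section{Monotonicity of the quotient $|u'|^{q}/u^{p}$}\label{sec-mono}
The goal of this section is the following result.

\begin{proposition}\label{prop-mono}
Let $\alpha\in\cC\cup\cF$. Assume that $X-b$ has exactly one zero in $(0,R)$. Then $\theta$ is strictly increasing on $(0,R)$.
\end{proposition}

We start with two identities. From \eqref{sys} and $\dot D=\dot Y-\dot Z$, we obtain
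\begin{equation}\label{Ddot}
\dot D=(D+d-1)(1-pX-D)-ZB .
\end{equation}
We substitute $D=(B-pX)/q$ into $\dot B=pXA+q\dot D$. When $B=0$, we have $A=1-X/a$ and $1-pX-D=1-X/b$. Therefore
\begin{equation}\label{Bdot}
\dot B=Q(X)+hB,\qquad Q(x):=q(d-1)\Big(1-\frac{x}{b}\Big)-p\Big(\frac1a-\frac1b\Big)x^{2},
\end{equation}
where $h$ is a polynomial in $(X,B,Z)$. By \eqref{order}, $Q$ is strictly decreasing on $[0,\infty)$ and negative on $[b,\infty)$.

\begin{lemma}\label{lem-arc}
Suppose that $X$ takes the value $b$, and let $t_{b}$ be the first time at which it does. Then $\dot Z>0$, $A>0$ and $B>0$ on $(-\infty,t_{b})$.
\end{lemma}

\begin{proof}
\textbf{(Step 1).} We show that $\dot Z>0$. The factor $1+(q-1)D$ in \eqref{sys} tends to $q$ as $t\to-\infty$. If it vanishes at a time $t<t_{b}$, then $\dot Z=0$ there, and
\[
\dot D=\dot Y=pY(b-X)>0 .
\]
Hence this factor cannot have a first zero in $(-\infty,t_{b})$.

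\textbf{(Step 2).} We put
\[
\psi(x):=\max\Big\{-\frac{p}{q}x,\ -1-x\Big\}=
\begin{cases}-px/q&(0\leq x\leq a),\\ -1-x&(x\geq a).\end{cases}
\]
Both $A$ and $B$ are positive if and only if $D>\psi(X)$, and this inequality holds near $t=-\infty$. Assume that it fails for the first time at some $t_{0}<t_{b}$. We put
\[
X_{0}:=X(t_{0}),\qquad X_{1}:=\max\{X_{0},a\}<b .
\]
On $(-\infty,t_{0}]$, the function $X$ increases strictly from $0$ to $X_{0}$. We claim that
\begin{equation}\label{corner}
\dot A(t)<0\qquad\mbox{whenever $t\in[t_{0},t_{b})$, $X(t)=X_{1}$ and $A(t)=0$}.
\end{equation}
At such a time, $\dot X=0$ and $\dot A=\dot D$.

\textbf{(Case 1) $X_{0}>a$.} At $t_{0}$ we have $A=0$, $B>0$ and $\dot A\leq0$. If $\dot A(t_{0})=0$, then $\dot X=\dot D=\ddot X=0$ at $t_{0}$. Differentiating \eqref{Ddot}, we get $\ddot A(t_{0})=-\dot ZB<0$. This is impossible, because $A>0$ before $t_{0}$. Thus $\dot A(t_{0})<0$. At any time $t$ as in \eqref{corner}, the pair $(X,D)$ has the same value as at $t_{0}$, and $Z(t)\geq Z(t_{0})$. Hence $\dot A(t)\leq\dot A(t_{0})<0$ by \eqref{Ddot}.

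\textbf{(Case 2) $X_{0}\leq a$.} Now $B(t_{0})=0$. If $Q(X_{0})\geq0$, then $Q(X)>0$ before $t_{0}$. In that case \eqref{Bdot} gives $\dot B\geq hB$ there, and so $B(t_{0})>0$. This contradiction shows that
\begin{equation}\label{Qneg}
Q(X_{0})<0 .
\end{equation}
At any time as in \eqref{corner}, we have $X=a$ and $A=B=0$. Hence $q\dot A=\dot B=Q(a)\leq Q(X_{0})<0$. This proves \eqref{corner}.

\textbf{(Step 3).} We find a second arc on which $D>\psi(X)$. Let $t_{2}$ be the last time in $[t_{0},t_{b})$ with $X=X_{1}$. Then $X>X_{1}$ on $(t_{2},t_{b}]$, so $A(t_{2})\geq0$. If $A(t_{2})=0$, then $X$ has a strict local maximum at $t_{2}$ by \eqref{corner}, which is impossible. Thus $A(t_{2})>0$. Since $X_{1}\geq a$, this means that $D>\psi(X)$ at $t_{2}$.

Let $t_{1}$ be the last time in $[t_{0},t_{2})$ with $D=\psi(X)$. Then $A,B>0$ on $(t_{1},t_{2}]$, and $X(t_{1})<X_{1}$. In fact,
\begin{equation}\label{left}
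X(t_{1})<X_{0}.
\end{equation}
In Case 1, this holds because $X_{1}=X_{0}$. In Case 2, we have $X(t_{1})<a$, so $B(t_{1})=0$ and $Q(X(t_{1}))=\dot B(t_{1})\geq0$. Then \eqref{left} follows from \eqref{Qneg} and the monotonicity of $Q$.

\textbf{(Step 4).} We compare the two arcs. Write $D=\varphi_{1}(X)$ on $(-\infty,t_{0}]$ and $D=\varphi_{2}(X)$ on $[t_{1},t_{2}]$. Both functions are continuous on $[X(t_{1}),X_{0}]$ and $C^{1}$ in its interior. At the left endpoint, $\varphi_{2}=\psi<\varphi_{1}$. At the right endpoint, $\varphi_{1}=\psi<\varphi_{2}$. Hence $\varphi_{2}-\varphi_{1}$ has a first zero $x_{*}$ in the interior, and its derivative at $x_{*}$ is nonnegative.

At this point the two arcs have the same values of $X$, $D$, $A$ and $B$, with $A,B>0$. Let $Z_{1}$ and $Z_{2}$ be their values of $Z$. Step 1 gives $Z_{2}>Z_{1}$. By \eqref{sys} and \eqref{Ddot},
\[
\frac{d(\varphi_{2}-\varphi_{1})}{dx}(x_{*})=-\frac{(Z_{2}-Z_{1})B}{x_{*}A}<0 .
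\]
This contradiction shows that $t_{0}$ does not exist.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-mono}]
By Lemma~\ref{lem-arc}, $B>0$ for $t<t_{b}$. By the assumption and \eqref{end}, we have $X\geq b$, and thus $Q(X)<0$, for $t\geq t_{b}$. If $B\leq0$ at some time $t\geq t_{b}$, then \eqref{Bdot} gives $B<0$ at all later times. Then $\theta$ is bounded, contrary to \eqref{end}. Hence $\dot\theta=\theta B>0$ throughout.
\end{proof}

\section{Non-degeneracy in the radial class}\label{sec-nd}
Here we determine the behavior of $w$ at the right endpoint.

\begin{proposition}\label{prop-nd}
Let $\alpha\in\cC\cup\cF$, and assume that $w$ has at most one zero in $(0,R)$. Then $w$ has exactly one zero in $(0,R)$, and the following hold.
\begin{enumerate}
\item[\textrm{(i)}] If $\alpha\in\cC$, then $w(R)<0$.
\item[\textrm{(ii)}] If $\alpha\in\cF$, then $(\alpha,\alpha+\e)\subset\cC$ for some $\e>0$.
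\end{enumerate}
\end{proposition}

\subsection{Two Wronskians}
Direct computation gives
\[
Lu=(p-1)u^{p}-(q-1)y^{q},\qquad L(ru')=(2-q)y^{q}-2u^{p}.
\]
We put $v:=ru'+bu=(b-X)u$. Then
\begin{equation}\label{LuLv}
Lu=u^{p}\big(p-1-(q-1)\theta\big),\qquad
Lv=\frac{\delta}{p(q-1)}\,u^{p}\big(1+(q-1)\theta\big)>0 .
\end{equation}
In particular, $g:=Lu/Lv$ is a strictly decreasing function of $\theta$. With $\rho:=r^{d-1}e^{\Psi}$, we define
\[
W_{u}:=\rho(wu'-uw'),\qquad W_{v}:=\rho(wv'-vw').
\]
Both vanish at $r=0$, and
\begin{equation}\label{wr}
W_{v}'=\rho wLv,\qquad W_{u}'=gW_{v}',\qquad\Big(\frac{v}{w}\Big)'=\frac{W_{v}}{\rho w^{2}}\quad\mbox{where $w\neq0$}.
\end{equation}

\begin{lemma}\label{lem-wr}
Under the assumptions of Proposition~\ref{prop-nd}, $w$ has exactly one zero $r_{1}$ in $(0,R)$. If $\lim_{r\to R}W_{v}\geq0$, then $\inf_{[r_{1},R)}W_{u}>0$.
\end{lemma}

\begin{proof}
If $w>0$ on $[0,R)$, then $W_{v}>0$ and $v/w$ is increasing, by \eqref{LuLv} and \eqref{wr}. Thus $v>0$ on $[0,R)$, contrary to \eqref{end}. So $w$ has exactly one zero $r_{1}$. We have $w>0$ before $r_{1}$, $w<0$ after $r_{1}$, and $w'(r_{1})<0$.

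By \eqref{wr}, $W_{v}$ is strictly increasing on $(0,r_{1})$ and strictly decreasing on $(r_{1},R)$. Assume that its limit at $R$ is nonnegative. Then $W_{v}>0$ on $(0,R)$, so $v/w$ is strictly increasing on each of the two intervals. Also $v(r_{1})>0$, because $W_{v}(r_{1})>0$. Hence $v>0$ on $[0,r_{1}]$, and $v$ has at most one zero in $(r_{1},R)$. By \eqref{end}, $X-b$ has exactly one zero. Proposition~\ref{prop-mono} now shows that $g$ is strictly decreasing in $r$.

If $g(r_{1})\leq0$, then $W_{u}'=gW_{v}'>0$ on $(r_{1},R)$. Thus
\[
W_{u}\geq W_{u}(r_{1})=-(\rho uw')(r_{1})>0\qquad\mbox{on $[r_{1},R)$}.
\]
If $g(r_{1})>0$, we put $H:=W_{u}-g(r_{1})W_{v}$. Then $H(0)=0$, and $H'=(g-g(r_{1}))W_{v}'>0$ on $(0,R)\setminus\{r_{1}\}$. Thus $W_{u}\geq H\geq H(r_{1})>0$ on $[r_{1},R)$.
\end{proof}

\subsection{Case of a ball}
\begin{proof}[Proof of Proposition~\ref{prop-nd} \textrm{(i)}]
By Lemma~\ref{lem-wr}, $w(R)\leq0$. Assume that $w(R)=0$. Then $w'(R)>0$. Since $u(R)=0$ and $v(R)=-Ry(R)<0$, we obtain $W_{v}(R)>0$ and $W_{u}(R)=0$. This contradicts Lemma~\ref{lem-wr}.
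\end{proof}

\subsection{Case of a fast decaying ground state}
\begin{proof}[Proof of Proposition~\ref{prop-nd} \textrm{(ii)}]
\textbf{(Step 1).} We show that $\eta:=-rw'/w$, which is defined for all $r>r_{1}$, tends to $0$. By \eqref{L},
\[
\dot\eta=\eta^{2}-(d-2+qZ)\eta+pXY .
\]
By Proposition~\ref{prop-inf} (iii), $XY\to0$, and $d-2+qZ$ tends to a limit $\nu\geq\gamma>0$. Fix a small $\e>0$. For large $t$ and some $c>0$, we have
\[
\dot\eta\geq c\ \mbox{ if $\eta\leq-\e$},\qquad
\dot\eta\leq-c\ \mbox{ if $\e\leq\eta\leq\nu-\e$},\qquad
\dot\eta\geq c\eta^{2}\ \mbox{ if $\eta\geq\nu+\e$}.
\]
The last case would lead to blow-up in finite time. Hence $\eta\to0$ or $\eta\to\nu$.

Assume that $\eta\to\nu$. Then $|w|=r^{-\nu+o(1)}$. Also $\rho=r^{1+\nu+o(1)}$, because $r\rho'/\rho=d-1+qZ$. By Proposition~\ref{prop-inf} (iii), the functions $u$, $ru'$, $v$ and $rv'$ are all bounded by $r^{-\gamma+o(1)}$. Therefore $W_{u}\to0$ and $W_{v}\to0$, which contradicts Lemma~\ref{lem-wr}. Thus $\eta\to0$.

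\textbf{(Step 2).} Since $d-2+Z\to\gamma$, we can fix $r_{2}>r_{1}$ such that $\eta(r_{2})<\gamma/2$ and
\begin{equation}\label{ric}
\frac{\gamma^{2}}{4}-(d-2+Z)\frac{\gamma}{2}+pXY<0\qquad\mbox{for $r\geq r_{2}$}.
\end{equation}
Let $\beta>\alpha$ and $z:=u_{\alpha}-u_{\beta}$. As $\beta\to\alpha$, we have $z/(\beta-\alpha)\to-w$ in $C^{1}([0,r_{2}])$. For $\beta$ near $\alpha$, we thus have $z>0$ and $\omega:=-rz'/z<\gamma/2$ at $r_{2}$.

Assume that such a $\beta$ is not in $\cC$. As long as $z>0$, we have
\[
z''+\Big(\frac{d-1}{r}+V_{1}\Big)z'+V_{2}z=0,\qquad
V_{1}:=\frac{y_{\alpha}^{q}-y_{\beta}^{q}}{y_{\alpha}-y_{\beta}}\geq y_{\alpha}^{q-1},\qquad
V_{2}:=\frac{u_{\alpha}^{p}-u_{\beta}^{p}}{u_{\alpha}-u_{\beta}}\leq pu_{\alpha}^{p-1}.
\]
Here $V_{1}:=qy_{\alpha}^{q-1}$ where $y_{\alpha}=y_{\beta}$, and both inequalities follow from convexity. Consequently,
\[
\dot\omega=\omega^{2}-(d-2+rV_{1})\omega+r^{2}V_{2},
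\]
and \eqref{ric} shows that $\dot\omega<0$ whenever $\omega=\gamma/2$. Hence $\omega$ stays below $\gamma/2$. It follows that $z(r)\geq z(r_{2})(r/r_{2})^{-\gamma/2}$ for all $r\geq r_{2}$. This contradicts $z<u_{\alpha}=r^{-\gamma+o(1)}$. Therefore $\beta\in\cC$.
\end{proof}

\section{Uniqueness and proofs of Theorems~\ref{thm-uni} and \ref{thm-class}}\label{sec-uni}
We now remove the assumption on the number of zeros of $w$.

\subsection{Monotonicity of the first zero}
\begin{proposition}\label{prop-R}
There exists $\alpha_{*}\in(0,\infty]$ such that $\cC=(\alpha_{*},\infty)$. For every $\alpha\in\cC$, the function $w$ has exactly one zero in $(0,R)$, and $w(R)<0$. In particular, $dR/d\alpha<0$ on $\cC$.
\end{proposition}

\begin{proof}
Let $\cG$ be the set of $\alpha\in\cC$ for which $w$ has exactly one zero in $(0,R)$ and $w(R)<0$. This set is open, and $dR/d\alpha<0$ on it by \eqref{Rprime}.

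We first show that $\alpha_{0}\in\cG$ implies $[\alpha_{0},\infty)\subset\cG$. Otherwise, there is a smallest $\alpha_{1}>\alpha_{0}$ outside $\cG$. The function $R$ is decreasing on $[\alpha_{0},\alpha_{1})$. Hence $u_{\alpha_{1}}(R(\alpha_{0}))\leq0$, and $\alpha_{1}\in\cC$. Simple zeros persist under perturbation, so $w_{\alpha_{1}}$ has at most one zero in $(0,R(\alpha_{1}))$. Proposition~\ref{prop-nd} then gives $\alpha_{1}\in\cG$, a contradiction.

Now let $\alpha\in\cC$. The set $\{\beta>0\colon u_{\beta}(R(\alpha))=0\}$ is closed in $(0,\infty)$. It is bounded away from $0$, since $u_{\beta}(r)\geq\beta-\beta^{p}r^{2}/(2d)$ by \eqref{ybound}. Let $\alpha_{0}\leq\alpha$ be its minimum. By Lemma~\ref{lem-count}, $w_{\alpha_{0}}$ has at most one zero in $(0,R(\alpha_{0}))$. Thus $\alpha_{0}\in\cG$ by Proposition~\ref{prop-nd}, and so $[\alpha,\infty)\subset\cG$.

Hence $\cC=\cG$, and this set is empty or an open half-line. Proposition~\ref{prop-inf} (i) gives $\alpha_{*}>0$.
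\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{thm-class}]
\textbf{(Step 1).} Let $\alpha_{*}$ be as in Proposition~\ref{prop-R}. If $p\geq p_{S}$, then $\alpha_{*}=\infty$ by Lemma~\ref{lem-none1}. If $p<p_{S}$, then \eqref{LE} and $\delta>0$ show that $\alpha_{*}<\infty$ and that $R(\alpha)\to0$ as $\alpha\to\infty$. Since $\alpha_{*}\notin\cC$, we have $R(\alpha)\to\infty$ as $\alpha\downarrow\alpha_{*}$. With Proposition~\ref{prop-R}, this proves (iii).

\textbf{(Step 2).} Let $(0,\bar\alpha)$ be the largest interval of this form contained in $\cS$. Then $0<\bar\alpha\leq\alpha_{*}$. By Proposition~\ref{prop-inf}, parts (i) and (ii) follow once we show that $\bar\alpha=\alpha_{*}$, and that $\bar\alpha\in\cF$ if it is finite.

We may assume that $\bar\alpha<\infty$. The sets $\cS$ and $\cC$ are open and disjoint, so $\bar\alpha\in\cF$. For $\beta\in(0,\bar\alpha)$, let $i(\beta)$ be the number of zeros of $u_{\bar\alpha}-u_{\beta}$ in $(0,\infty)$. By Proposition~\ref{prop-inf} (ii), (iii) and $a<\gamma$, this difference is negative for large $r$, locally uniformly in $\beta$. It is positive at $0$, and its zeros are simple. Hence $i$ is finite and constant on $(0,\bar\alpha)$.

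Let $\beta<\e_{0}$ be small. At a zero of the difference, $u_{\bar\alpha}=u_{\beta}<\beta$. Such a zero is therefore so large that $\theta_{\bar\alpha}>2$ there, while $\theta_{\beta}<2$ by Proposition~\ref{prop-inf} (i). Thus $y_{\bar\alpha}>y_{\beta}$ at that point. The difference has a negative derivative at each of its zeros, and so $i\equiv1$.

Letting $\beta\to\bar\alpha$, we find that $w_{\bar\alpha}$ has at most one zero in $(0,\infty)$. Proposition~\ref{prop-nd} (ii) gives $(\bar\alpha,\bar\alpha+\e)\subset\cC$. Hence $\bar\alpha=\alpha_{*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-uni}]
By \eqref{scale}, we may assume that $\mu=1$. Every solution to \eqref{dir} is radial, so existence and uniqueness follow from Theorem~\ref{thm-class} (iii).

We decompose $\mathcal{L}$ into spherical harmonics. By Proposition~\ref{prop-R}, $w$ has exactly one zero in $(0,R)$ and $w(R)\neq0$. By Sturm's oscillation theorem, the radial part of $-\mathcal{L}$ has exactly one negative eigenvalue and a trivial kernel.

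Consider the harmonics of degree $l\geq1$, and put $\lambda_{l}:=l(l+d-2)\geq d-1$. Let $\Lambda$ be the lowest eigenvalue in this sector. Let $f>0$ be the radial factor of a corresponding eigenfunction, so that
\[
-Lf+\lambda_{l}r^{-2}f=\Lambda f,\qquad f(0)=f(R)=0 .
\]
Differentiating \eqref{ivp} gives $Ly=(d-1)r^{-2}y$. We multiply the equation for $f$ by $\rho y$ and integrate by parts:
\[
\Lambda\int_{0}^{R}\rho fy\,dr=-\rho(R)f'(R)y(R)+(\lambda_{l}-d+1)\int_{0}^{R}\frac{\rho fy}{r^{2}}\,dr>0 .
\]
Hence $\Lambda>0$. The solution is therefore non-degenerate, with Morse index $1$.
\end{proof}

\section{Multiplicity above the exponent $2p/(p+1)$}\label{sec-multi}
In this section $d\geq2$ and $1<p<p_{S}$, and the coefficient $\mu$ is no longer normalized.

\subsection{An oscillating ground state when $q=q_{c}$}
\begin{proposition}\label{prop-osc}
Let $q=q_{c}$ and $\alpha=1$. There exists $\mu>0$ such that $R=\infty$ and $w$ has infinitely many zeros.
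\end{proposition}

The equilibria of the planar system for $q=q_{c}$, and their types, are studied in \cite{BGV,FQ,Vo}. We need to know that the regular solution converges to a focus for some $\mu$, for all $d$ and $p$ under consideration. We prove the convergence at the value of $\mu$ where a node turns into a focus, by an invariant region argument in the spirit of \cite{JL}, and then we perturb $\mu$.

By \eqref{scale}, $w=u+ru'/m$. For a constant $c>0$ to be chosen, we put
\[
U:=c\,u^{-1/m},\qquad\xi:=U'>0,\qquad\zeta:=U/r\qquad\mbox{on $(0,R)$}.
\]
Then $w=u(1-\xi/\zeta)$. Since $m(p-1)=2$ and $m(q_{c}-1)=2-q_{c}$, equation \eqref{ivp} becomes
\begin{equation}\label{plane}
\dot\zeta=\xi-\zeta,\qquad\dot\xi=\frac{F(\xi)}{\zeta}-\sigma^{2}\xi,\qquad
F(\xi):=(m+1)\xi^{2}-k\xi^{q}+\tau,
\end{equation}
where
\[
\sigma:=\sqrt{d-1}\geq1,\qquad k:=\mu m^{q-1}c^{2-q},\qquad\tau:=c^{2}/m .
\]
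Every pair $k,\tau>0$ arises from some $\mu,c>0$. We fix
\[
k_{0}:=\frac{2m+4-d+2\sigma}{q},\qquad\tau:=k_{0}-(m+2-d).
\]
The condition $p<p_{S}$ means that $2m>d-2$, so $k_{0}>0$. Since $q<2$, we have $k_{0}>m+2-d/2+\sigma$, so $\tau>0$. For $k=k_{0}$,
\begin{equation}\label{F1}
F(1)=\sigma^{2},\qquad F_{\xi}(1)=\sigma^{2}-2\sigma-1 .
\end{equation}

\begin{lemma}\label{lem-node}
Let $k=k_{0}$. Then $R=\infty$, and $(\zeta,\xi)\to(1,1)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
\textbf{(Step 1).} We put
\[
G(\xi):=F-\sigma^{2}\xi^{2},\qquad\Gamma(\xi):=(\sigma-1)F-\sigma\xi F_{\xi}-\sigma(\sigma+1)\xi^{2}.
\]
Both vanish at $\xi=1$ by \eqref{F1}. We claim that both are positive on $(0,1)$. We have
\begin{equation}\label{Gder}
\xi^{3}\,\partial_{\xi}(\xi^{-2}G)=(2-q)k\xi^{q}-2\tau .
\end{equation}
The right-hand side is increasing in $\xi$. At $\xi=1$, it equals $F_{\xi}(1)-2\sigma^{2}=-(\sigma+1)^{2}$. So $\xi^{-2}G$ is strictly decreasing on $(0,1]$. The function
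\[
\xi^{-2}\Gamma=(\sigma-1)\tau\xi^{-2}+\big(1+\sigma(q-1)\big)k\xi^{q-2}-(\sigma+1)(m+1+\sigma)
\]
is also strictly decreasing. This proves the claim. In particular, $F>0$ on $[0,1]$.

\textbf{(Step 2).} We put
\[
S:=\sigma(\sigma+1)\xi\zeta,\qquad\Pi:=S-F-\sigma\xi^{2}=\sigma(\sigma+1)\xi(\zeta-\xi)-G .
\]
Using \eqref{plane}, $d=\sigma^{2}+1$ and $S=\Pi+F+\sigma\xi^{2}$, we compute
\[
\dot S=\sigma(\sigma+1)(F+\xi^{2})-dS=(\sigma-1)G-d\,\Pi,\qquad
\dot\xi=\frac{\sigma\xi(G-\sigma\Pi)}{S}.
\]
We insert these into $\dot\Pi=\dot S-(F_{\xi}+2\sigma\xi)\dot\xi$ and multiply the term $(\sigma-1)G$ by $(\Pi+F+\sigma\xi^{2})/S=1$. This gives
\begin{equation}\label{Pidot}
\dot\Pi=\frac{G\Gamma}{S}+\chi\Pi,\qquad
\chi:=-d+\frac{(\sigma-1)G+\sigma^{2}(\xi F_{\xi}+2\sigma\xi^{2})}{S}.
\end{equation}
As $t\to-\infty$, we have $\xi\to0$ and $\xi\zeta\to U(0)U''(0)=\tau/d$. Thus $\Pi$ stays bounded, and
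\[
\chi\to-d+\frac{d(\sigma-1)}{\sigma(\sigma+1)}<0 .
\]
We can therefore integrate \eqref{Pidot} from $-\infty$:
\[
\Pi(t)=\int_{-\infty}^{t}\exp\Big(\int_{s}^{t}\chi\Big)\frac{G\Gamma}{S}(s)\,ds .
\]
By Step 1, $\Pi(t)>0$ provided that $\xi<1$ on $(-\infty,t)$.

\textbf{(Step 3).} If $\xi$ reaches $1$ for a first time, then $\Pi>0$ gives $\zeta>1$ at that time. Hence $\dot\xi=\sigma^{2}(\zeta^{-1}-1)<0$ there, which is impossible. So $U'=\xi<1$ on $(0,R)$. Thus $U$ cannot blow up at a finite radius, and $R=\infty$.

We now have $\Pi>0$ for all $t$. It follows that $\zeta>\xi$, so $\zeta$ is decreasing. It also follows that $S>\min_{[0,1]}F>0$. The forward orbit therefore lies in a compact subset of $\{\zeta>0,\ 0<\xi\leq1\}$. On its $\omega$-limit set, $\zeta$ is constant. By invariance, $\xi=\zeta$ and $G(\xi)=0$ on this set. By Step 1, the set is $\{(1,1)\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-osc}]
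We keep $\tau$ fixed and take $k$ slightly smaller than $k_{0}$. This amounts to decreasing $\mu$ with $c$ fixed. The equilibria of \eqref{plane} are the points $\zeta=\xi$ with
\begin{equation}\label{equil}
m+2-d+\tau\xi^{-2}-k\xi^{q-2}=0 .
\end{equation}
At $(\xi,k)=(1,k_{0})$, the left-hand side has negative partial derivatives in both $\xi$ and $k$; see \eqref{Gder}. Hence there is an equilibrium $(\xi_{k},\xi_{k})$ with $\xi_{k}>1$ and $\xi_{k}\to1$ as $k\uparrow k_{0}$. Its Jacobian matrix in the variables $(\zeta,\xi)$ is
\[
\begin{pmatrix}-1&1\\-\sigma^{2}&\phi_{k}-\sigma^{2}\end{pmatrix},\qquad
\phi_{k}:=\frac{F_{\xi}(\xi_{k})}{\xi_{k}}=2(m+1)-q\big(m+2-d+\tau\xi_{k}^{-2}\big),
\]
where we used \eqref{equil}. The discriminant of its characteristic polynomial is $(\phi_{k}-\sigma^{2}+1)^{2}-4\sigma^{2}$.

For $k=k_{0}$, \eqref{F1} gives $\phi_{k_{0}}-\sigma^{2}+1=-2\sigma$, and the matrix has the double eigenvalue $-(\sigma+1)$. For $k$ slightly smaller, $\phi_{k}$ is slightly larger than $\phi_{k_{0}}$. The eigenvalues are then non-real with negative real part, so the equilibrium is a stable focus.

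Since $(1,1)$ is a hyperbolic sink for $k=k_{0}$, some fixed neighborhood of it is attracted to $(\xi_{k},\xi_{k})$ for all $k$ near $k_{0}$. By Lemma~\ref{lem-node} and continuous dependence on $\mu$, our orbit enters this neighborhood when $k$ is close enough to $k_{0}$. Then $R=\infty$, and the orbit, which is not constant, converges to the focus. It thus crosses the line $\xi=\zeta$ infinitely many times. Each crossing is a zero of $w$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-multi}}
\begin{proof}[Proof of Theorem~\ref{thm-multi}]
Since $q\neq q_{c}$ in the statement, \eqref{scale} allows us to work with any one value of $\mu$. We take the value given by Proposition~\ref{prop-osc}.

Let $j\geq1$. For $q=q_{c}$ and $\alpha=1$, choose $T>0$ such that $w$ has at least $j$ zeros in $(0,T)$. These zeros are simple, and $u>0$ on $[0,T]$. By continuous dependence, there exists $\e_{j}>0$ such that, for all $q\in(q_{c},q_{c}+\e_{j})$, we have $R(1)>T$ and $w$ still has at least $j$ zeros in $(0,T)$. Fix such a $q$.

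\textbf{(Case 1) $R(1)<\infty$.} By Lemma~\ref{lem-count}, problem \eqref{dir} with $R=R(1)$ has at least $j$ solutions.

\textbf{(Case 2) $R(1)=\infty$.} Now $\delta<0$. By \eqref{LE}, all small $\alpha$ belong to $\cC$, and $R(\alpha)\to\infty$ as $\alpha\to0$. Let $(0,\alpha_{1})$ be the component of $\cC$ containing these values. Then $\alpha_{1}\leq1$, and $R(\alpha)\to\infty$ as $\alpha\uparrow\alpha_{1}$ as well. By the continuity of $R(\alpha)$ on $(0,\alpha_{1})$, problem \eqref{dir} has at least two solutions in every sufficiently large ball.

Taking $j=2$, we obtain (i). If $(d-2)p\leq d$, then Lemma~\ref{lem-none2} excludes Case 2, and we obtain (ii).
\end{proof}

\appendix
\section{Non-existence results}\label{sec-none}
The two lemmas below are known; see \cite{CW1,SZ,AGQ}. We give short proofs so that the paper is self-contained. By \eqref{scale}, we may take $\mu=1$. The identities \eqref{sys} and \eqref{Ddot}, and the first two in \eqref{Btheta}, hold for every $q>1$.

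\begin{lemma}\label{lem-none1}
Let $d\geq3$, $p\geq p_{S}$ and $1<q<q_{c}$. Then $\cC=\emptyset$.
\end{lemma}

\begin{proof}
We put $J:=D-1+\frac{p+1}{2}X$ and consider the Pohozaev type function $P:=r^{d-1}uyJ$. By \eqref{sys} and \eqref{Ddot},
\[
\dot P=r^{d-1}uy\Big\{\Big(d-\frac{(d-2)(p+1)}{2}\Big)X-ZB\Big\},\qquad B=qJ+q+\frac{\delta}{2}X .
\]
Since $p\geq p_{S}$ and $\delta>0$, we obtain $\dot P+qZP<0$, that is, $(e^{\Psi}P)'<0$. As $P\to0$ when $r\to0$, it follows that $J<0$ on $(0,R)$. If $R<\infty$, then $D$ is bounded and $X\to\infty$ as $r\to R$. Thus $J\to\infty$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-none2}
Let $(d-2)p\leq d$ and $q>q_{c}$. Then $\cC=(0,\infty)$.
\end{lemma}

\begin{proof}
Assume that $u$ is a ground state. We put $x:=r^{m}u$, $s:=r^{m+1}y$ and $\kappa:=\delta/(p-1)<0$. Then
\[
\dot s=(m+2-d)s+x^{p}-e^{\kappa t}s^{q},\qquad m+2-d\geq0 .
\]
Hence $\frac{d}{dt}s^{1-q}\leq(q-1)e^{\kappa t}$, and $s$ is bounded away from $0$ for $t\geq0$. Since $u(r)=\int_{r}^{\infty}y$, the same holds for $x$. Thus $\dot s\geq c-e^{\kappa t}s^{q}$ for some $c>0$. This gives $s\to\infty$, and hence $x\to\infty$.

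Consider large $r$ at which $X\leq m+1$. There $Y=x^{p-1}/X$ is large, and $\theta=(X/Y)^{q/2}u^{-\delta/2}$ is small. Hence $A=2-d+X+Y(1-\theta)\geq1$. Since $\dot X=XA$, we have $X\geq m+1$ for all large $r$. Then $\dot x=(m-X)x$ gives $x\to0$, a contradiction.
\end{proof}

\section{Table of notation}\label{sec-table}
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|}
\hline
Symbol & Meaning\\
\hline
$p_{S},\ q_{c}$ & $\frac{d+2}{d-2},\ \ \frac{2p}{p+1}$\\
$m,\ \delta$ & $\frac{2}{p-1},\ \ 2p-(p+1)q$\\
$a,\ b,\ \gamma$ & $\frac{q}{p-q},\ \ \frac{q}{p(q-1)},\ \ \max\{d-2,\frac{2-q}{q-1}\}$\\
$u_{\alpha},\ R(\alpha)$ & the solution to \eqref{ivp} and its first zero\\
$y,\ w,\ v$ & $-u',\ \ \partial_{\alpha}u_{\alpha},\ \ ru'+bu$\\
$X,\ Y,\ Z,\ D$ & $ry/u,\ \ ru^{p}/y,\ \ ry^{q-1},\ \ ry'/y$\\
$\theta,\ A,\ B$ & $y^{q}/u^{p},\ \ \dot X/X,\ \ \dot\theta/\theta$\\
$\cC$ & central values of Dirichlet solutions\\
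$\cS,\ \cF$ & central values of ground states with slow and fast decay\\
$L,\ \rho$ & the radial linearized operator \eqref{L} and its weight $r^{d-1}e^{\Psi}$\\
$W_{u},\ W_{v}$ & $\rho(wu'-uw'),\ \ \rho(wv'-vw')$\\
\hline
\end{tabular}
\end{center}

\end{document}
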